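\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\prot}[1]{\textnormal{\textsc{#1}}}

\title{Sharp Bounds for Contention Resolution\\ Under Adversarial Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contention resolution, each of $n$ players must find a step on which it is the only one to broadcast. Bender et al.\ recently introduced a model in which an adversary chooses who may take part in each step, and the cost is the number of steps in which some unfinished player takes part. They showed that the optimal expected cost is $\Theta(n\log n)$ for players that have a global clock, shared randomness, and knowledge of $n$. We determine how much each of these three assumptions is worth.

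Knowledge of $n$ is unnecessary. We give a protocol that uses neither $n$ nor channel feedback and has expected cost $(1+o(1))\,n\ln n$ against every adaptive scheduler. The leading constant is optimal, even for players that know $n$ and the entire past.

If the clock ticks only once every $k$ steps, the optimal cost against an oblivious scheduler is $n\min(\sqrt k,n)$ up to polylogarithmic factors, for every $k$. Without feedback it is $\Theta(n\log n+n\sqrt{k\log n})$ for $k\le n^{1-\delta}$. Thus the earlier $O(nk)$ bound is not optimal, which answers a question of Bender et al.

Finally, the clock and the shared randomness are each necessary. The cost is $\Omega(n^2/\log^3 n)$ with shared randomness alone, and $\Theta(n^2/\log n)$ with the clock alone.
\end{abstract}

\section{Introduction}

The \defn{contention resolution problem} asks $n$ \defn{players} to deliver one message each over a common channel. Time proceeds in \defn{steps}. A message gets through when its sender is the only player to broadcast on that step, and the sender then leaves. The problem has been studied under many assumptions about arrivals and about what players hear; see the survey~\cite{survey}.

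Most of this work lets a player act on every step after it arrives. Bender, Farach-Colton, Krapivin, Kundu, Kuszmaul, Kuszmaul, Kuszmaul, and Liang~\cite{source} instead let an adversarial \defn{scheduler} pick the participants of each step. They count the number $L$ of steps on which some unfinished player is scheduled, and call $n/\E[L]$ the \defn{efficiency}. Their main theorem gives $\E[L]\le 32(\lfloor\log n\rfloor+1)n$, which they show is optimal up to a constant factor.

That theorem assumes knowledge of $n$, an exact global clock, and shared randomness. The same paper examines these assumptions and leaves three gaps.
\begin{enumerate}
\item \textbf{Unknown $n$.} Their bound becomes $n\ln n\,(\ln\ln n)^{1+o(1)}$. They prove that such a loss is forced if all players use one broadcast probability drawn from a fixed distribution~\cite[Section~6]{source}.
\item \textbf{Coarse clocks.} If the clock shows only $\lceil t/k\rceil$ at time $t$, they obtain $O(n\max(k,\log n))$ against an oblivious scheduler. They ask whether this is optimal for large $k$~\cite[Section~5]{source}.
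\item \textbf{Missing resources.} They prove an $\Omega(n^2/\log n)$ lower bound when the clock and the shared randomness are \emph{both} removed~\cite[Section~7]{source}. This leaves open whether one of the two suffices.
\end{enumerate}

\paragraph{Results.}
We first remove the knowledge of $n$ from the main theorem of~\cite{source}, and at the same time obtain the optimal leading constant.

\begin{theorem}\label{thm:main}
There is a protocol, \prot{Guess-an-Exponent}, that uses a global clock and shared randomness, but no feedback and no knowledge of $n$, such that for every $n\ge3$ and every adaptive scheduler,
\[
 \E[L]\;\le\; n\ln n+3n\ln\ln n+O(n).
\]
\end{theorem}

\begin{theorem}\label{thm:mainlb}
For every $n\ge2$, some oblivious scheduler forces $\E[L]\ge n\ln n-n$ on all protocols. The players may have a global clock, shared randomness, knowledge of $n$, and a full record of all earlier steps.
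\end{theorem}

The optimal efficiency is therefore $(1+o(1))/\ln n$, whether or not $n$ is known. In our protocol, each player keeps a backoff probability that depends on how often it has been scheduled, and raises it to a shared random power. Different players use different probabilities on the same step, which is why the barrier of~\cite{source} does not apply.

Next we answer the question about coarse clocks. The correct dependence on $k$ is a square root.

\begin{theorem}\label{thm:coarse}
Suppose that $n\ge2$ players have a $k$-granular clock and shared randomness, but no feedback.
\begin{enumerate}
\item[(a)] There is a protocol that does not use $n$ and achieves $\E[L]=O\big(n\log n+n\sqrt{k\log(nk)}\big)$ against every oblivious scheduler.
\item[(b)] Fix $\delta\in(0,1)$. If $k\le n^{1-\delta}$, some oblivious scheduler forces $\E[L]=\Omega\big(n\log n+n\sqrt{k\log n}\big)$ on all protocols, including those that know $n$.
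\end{enumerate}
\end{theorem}

A different argument gives up logarithmic factors, but covers every $k$ and allows feedback.

\begin{theorem}\label{thm:noclock}
Suppose that the players have a $k$-granular clock with $k\ge2$, shared randomness, ternary feedback, and knowledge of $n$. Some oblivious scheduler forces
\[
 \E[L]=\Omega\left(n\cdot\min\left(\frac{\sqrt k}{\log^2k},\ \frac{n}{\log^3n}\right)\right)
\]
on all protocols. With no clock at all, the bound is $\Omega(n^2/\log^3n)$.
\end{theorem}

So shared randomness is of little use without a clock. Conversely, a clock is of no asymptotic use without shared randomness.

\begin{theorem}\label{thm:private}
Suppose that the players have no shared randomness.
\begin{enumerate}
\item[(a)] There is a protocol that uses no clock, no feedback, and no knowledge of $n$, and achieves $\E[L]=O(n^2/\log n)$ against every adaptive scheduler.
\item[(b)] Every protocol has $\E[L]=\Omega(n^2/\log n)$ against some oblivious scheduler, even with a global clock, ternary feedback, and knowledge of $n$.
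\end{enumerate}
\end{theorem}

By Theorems~\ref{thm:coarse}(a), \ref{thm:noclock}, and~\ref{thm:private}(a), the optimal cost with shared randomness against an oblivious scheduler is $n\min(\sqrt k,n)$ up to a factor polylogarithmic in $n$. This holds for every $k$, with or without feedback. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Clock & Shared bits & Bender et al.~\cite{source} & This paper\\
\hline
global, $n$ unknown & yes & $n\ln n(\ln\ln n)^{1+o(1)}$, $\Omega(n\log n)$ & $(1+o(1))\,n\ln n$\\
$\log n\le k\le n^{1-\delta}$ & yes & $O(nk)$, $\Omega(n\log n)$ & $\Theta(n\sqrt{k\log n})$\\
none & yes & $O(n^2)$, $\Omega(n\log n)$ & $O(n^2/\log n)$, $\Omega(n^2/\log^3n)$\\
global & no & $O(n^2)$, $\Omega(n\log n)$ & $\Theta(n^2/\log n)$\\
none & no & $O(n^2)$, $\Omega(n^2/\log n)$ & $\Theta(n^2/\log n)$\\
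\hline
\end{tabular}
\caption{Bounds on $\E[L]$ for an oblivious scheduler and no feedback. None of our protocols uses $n$.}
\label{tab}
\end{table}

Two gaps remain. We do not know whether the $n\ln\ln n$ term in Theorem~\ref{thm:main} is needed. For coarse or absent clocks, we do not determine the logarithmic factors when there is feedback or when $k\ge n^{1-o(1)}$.

Several of our ingredients come from earlier work. Trying all geometric scales is the idea behind the Decay protocol~\cite{decay} and Valiant--Vazirani isolation~\cite{vv}, and shared random bits are used to select the scale in~\cite{gln,source}. The closest relative of our main protocol is that of Cai et al.~\cite{cai}, who multiply an age-dependent probability by a common factor read from a global clock. They obtain latency $n(\log\log n)^{1+o(1)}$ when the adversary controls only arrivals. Their protocol has no shared randomness, so Theorem~\ref{thm:private}(b) applies to it in the present model.

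Our lower bounds use the random-density scheduler and the ghost process of~\cite{source}. They also use randomly timed arrivals, arranged in layers, to block the channel, as in~\cite{dks,cai}. Theorem~\ref{thm:private}(a) parallels the $O(n/\log n)$ bound of Jurdzi\'nski and Stachowiak~\cite{js} for obtaining a single success with local clocks.

\section{Preliminaries}

We use the model of~\cite{source}, and write $\log$ for $\log_2$.

\paragraph{Players and the scheduler.}
On step $t=1,2,\ldots$, the scheduler selects a set $S_t$ of players. A step on which a player is selected is one of its \defn{turns}. A player is \defn{present} until it succeeds, and \defn{active} on the turns for which it is present. Active players may broadcast. If exactly one does, it succeeds and leaves.

An \defn{oblivious} scheduler chooses all the sets in advance, possibly at random, and independently of the players' random bits. An \defn{adaptive} scheduler may base $S_t$ on the execution before step $t$.

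\paragraph{Live steps.}
A step is \defn{live} if it has an active player, and $L$ is the number of live steps.

\paragraph{Clocks.}
Players can always count their own turns. A \defn{$k$-granular clock} also shows $\lceil t/k\rceil$ to the players scheduled on step $t$, and the players know $k$. The $k$ steps with a given reading form a \defn{window}. A \defn{global clock} is the case $k=1$.

\paragraph{Randomness and feedback.}
Players have independent private random bits. \defn{Shared randomness} is a further random string that all players can read and the scheduler cannot. We view it as a sequence $U_1,U_2,\ldots$ of independent uniform numbers in $[0,1]$. With \defn{no feedback}, a player learns only of its own success. With \defn{ternary feedback}, it learns after each turn whether the step had zero, one, or several broadcasters.

In our protocols, all players run the same program. Our lower bounds allow different programs, and hence identifiers.

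\section{Basic Tools}

We use the Chernoff bound in the following form. If $X$ is a sum of independent indicators and has mean $\mu$, then
\begin{equation}\label{eq:chernoff}
 \Prb[X\le\mu/2]\le e^{-\mu/8}.
\end{equation}

\paragraph{A weighted success formula.}
Theorem~\ref{thm:main} rests on an exact identity.

\begin{lemma}\label{lem:identity}
Let $J\ge1$ and $\eps_1,\ldots,\eps_J\in(0,1)$, and let $U$ be uniform in $[0,1]$. Suppose that, given $U$, each player $i\le J$ broadcasts independently with probability $\eps_i^{\,U}$. Then
\[
 \sum_{i=1}^J\ln(1/\eps_i)\,\Prb[i\text{ succeeds}]\;=\;\prod_{i=1}^J(1-\eps_i)\;\ge\;1-\sum_{i=1}^J\eps_i .
\]
\end{lemma}

\begin{proof}
Let $N(u)=\prod_i(1-\eps_i^u)$ be the probability of silence given $U=u$. Then
\[
 N'(u)=\sum_i\ln(1/\eps_i)\,\eps_i^u\prod_{j\ne i}(1-\eps_j^u)
 =\sum_i\ln(1/\eps_i)\,\Prb[i\text{ succeeds}\mid U=u].
\]
Integrate over $[0,1]$ and use $N(0)=0$.
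\end{proof}

\paragraph{The ghost process.}
The next device is from~\cite[Section~7]{source}. Consider a schedule in which some steps are designated \defn{group steps}, and the rest are \defn{solo steps}, each of which schedules one player. In the \defn{ghost process}, solo steps work as usual. Every group step reports a collision and removes no player, whatever the number of broadcasters. In the ghost process, then, no player's actions affect another player.

\begin{lemma}\label{lem:ghost}
Let $m\ge2$, and consider an initial part of a schedule that contains at most $m^2$ group steps. Suppose that, on each of them, the number of broadcasters in the ghost process is a sum of independent indicators with mean at least $40\ln m$. Then the real and ghost processes, run with the same randomness, coincide on this part with probability at least $1-m^{-3}$.
\end{lemma}

\begin{proof}
The processes can first differ only on a group step with at most one ghost broadcaster. By~\eqref{eq:chernoff}, each group step is of this kind with probability at most $m^{-5}$. Take a union bound.
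\end{proof}

\section{A Fine-Grained Clock and Unknown $n$}

\subsection{The \prot{Guess-an-Exponent} Protocol}

The protocol of~\cite{source} guesses a broadcast probability between about $1/n$ and $1$, so it needs $n$ to set the bottom of the range. We let each player set its own bottom from its number of turns. This may be far too high when many players are new. However, the bottoms form a summable sequence, and Lemma~\ref{lem:identity} will show that each player wastes less than one step in expectation in this way.

\begin{definition}[\prot{Guess-an-Exponent}]
Let
\[
 \eps(c)=\frac1{(c+3)\ln^2(c+3)}.
\]
If step $t$ is the $c$-th turn of an active player, that player broadcasts with probability $\eps(c)^{U_t}$, using its private random bits.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g(c)=\ln(1/\eps(c))=\ln(c+3)+2\ln\ln(c+3)$. This function is positive, increasing, and concave on $[0,\infty)$. Also,
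\[
 \sum_{c\ge1}\eps(c)\le\int_3^\infty\frac{dx}{x\ln^2x}=\frac1{\ln3}<1 .
\]
Let $A_t$ be the set of active players on step $t$, and let $c_{i,t}$ count the turns of player $i$ through step $t$. These are determined before $U_t$ is used, and $U_t$ is independent of them. Apply Lemma~\ref{lem:identity} conditionally whenever $A_t\neq\emptyset$. This gives
\[
 \Prb[\text{step }t\text{ is live}]\le
 \E\Big[\sum_{i\in A_t}\Big(\eps(c_{i,t})+g(c_{i,t})\,\ind[i\text{ succeeds on step }t]\Big)\Big].
\]

Sum over $t\le T$, and let $L_T$ be the number of live steps among the first $T$. The $\eps$ terms of each player add up to less than $1$. Each player also succeeds at most once. If it does so on step $t\le T$, then $c_{i,t}\le L_T$, because all of its turns so far were live. By Jensen's inequality, the finite number $x=\E[L_T]$ satisfies
\begin{equation}\label{eq:self}
 x\le n+n\,\E[g(L_T)]\le n\,(1+g(x)).
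\end{equation}

Since $g(x)=O(1+\sqrt x)$, this gives $x=O(n^2)$. Substituting into~\eqref{eq:self} gives $x=O(n\ln n)$. Substituting once more gives $x\le n(\ln n+3\ln\ln n+O(1))$. The constants do not depend on $T$, so the theorem follows by monotone convergence.
\end{proof}

\subsection{A Lower Bound with the Same Constant}

We refine the scheduler of~\cite[Section~4.2]{source} by using a continuous range of densities and accounting for every departure.

\begin{proof}[Proof of Theorem~\ref{thm:mainlb}]
Let $Z=2\ln n$. Independently for each step, the scheduler draws $\rho\in[n^{-2},1]$ with density $1/(Z\rho)$. It then schedules each player independently with probability $\rho$.

Condition on all of the players' random bits and on the schedule before step $t$. This fixes the number $m$ of present players, and the number $a$ of them that would broadcast if scheduled on step $t$. If $a=0$, the step fails. Otherwise, it succeeds with probability at most
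\[
 \frac1Z\int_0^1a\rho(1-\rho)^{a-1}\,\frac{d\rho}{\rho}=\frac1Z .
\]
Writing $H_m=1+\frac12+\dots+\frac1m=\int_0^1\frac{1-(1-\rho)^m}{\rho}\,d\rho$, the step is live with probability
\[
 \frac1Z\int_{n^{-2}}^1\frac{1-(1-\rho)^m}{\rho}\,d\rho\;\ge\;\frac{H_m-m/n^2}{Z}.
\]

The last quantity is positive for $1\le m\le n$. So if some player stays forever with positive probability, then $\E[L]=\infty$. Otherwise, for each $m$, almost surely one success occurs on a step that begins with $m$ players present. The expected number of steps that begin with $m$ players present is then at least $Z$. Hence
\[
 \E[L]\ge\sum_{m=1}^n\Big(H_m-\frac m{n^2}\Big)\ge(n+1)H_n-n-1\ge n\ln n-n.\qedhere
\]
\end{proof}

\section{Coarse-Grained Clocks}

Suppose for a moment that $n$ is known and $k\ge\log n$. Let the players guess a random scale in a fraction $\gamma$ of the windows, and broadcast often in the others. A large crowd then pays about $(\log n)/\gamma$ steps per success. A lone player pays about $\gamma k$ steps, since a guess usually keeps it silent for the whole window. The protocol of~\cite{source} takes $\gamma=1/2$, whereas the two costs balance at $\gamma=\sqrt{(\log n)/k}$.

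We show that this balance can be achieved against all oblivious schedules without knowing $n$, and that it cannot be improved.

\subsection{The \prot{Ramp} Protocol}

\begin{definition}[\prot{Ramp}]
For $c\ge1$, let
\[
 \eta(c)=\frac1{4kc^2},\qquad \ell(c)=\ln\frac1{\eta(c)},\qquad R(c)=4\Big(\ell(c)+\sqrt{k\,\ell(c)}\Big).
\]
Suppose that window $w$ is the $c$-th window in which a player is scheduled, and abbreviate these values to $\eta,\ell,R$. For $u\in[0,1]$, let $p(u)\ge\eta$ be the unique solution of
\begin{equation}\label{eq:ramp}
 \ln(p/\eta)+k(p-\eta)=Ru .
\end{equation}
On each of its active turns in the window, the player broadcasts independently with probability $\min(1,p(U_w))$.
\end{definition}

Note that $\ell>1$, that $p(0)=\eta$, and that
\begin{equation}\label{eq:ode}
 p'(u)=\frac{R\,p(u)}{1+k\,p(u)} .
\end{equation}
Thus $p$ grows exponentially until it reaches about $1/k$, and linearly afterwards.

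Fix an oblivious schedule and a window $w$, and condition on the execution before the window. Let $P$ be the set of players that are present at its start and scheduled during it. Each $i\in P$ has fixed parameters $\eta_i,\ell_i,R_i$ and a fixed function $p_i$. Let $s_i$ be the probability that $i$ succeeds during the window, and let $L^{(w)}$ count the window's live steps.

\begin{lemma}\label{lem:window}
Under this conditioning, $\E[L^{(w)}]\le\sum_{i\in P}(2k\eta_i+12R_is_i)$.
\end{lemma}

\begin{proof}
For a step $t$ of the window, put $C_t(u)=\sum_{i\in P\cap S_t}p_i(u)$, which is nondecreasing in $u$. Call $t$ \defn{clear at $u$} if $C_t(u)\le1/2$. Let $D_i(u)\le k$ be the number of turns of $i$ in the window that are clear at $u$.

Suppose that $U_w=u$. Whenever $i$ is active on a clear step, it succeeds with conditional probability at least $p_i(u)(1-C_t(u))\ge p_i(u)/2$, no matter who has left. Since $1-e^{-x/2}\ge\frac13\min(1,x)$ for $x\ge0$,
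\begin{equation}\label{eq:si}
 s_i\ge\frac13\int_0^1\min\big(1,\,p_i(u)D_i(u)\big)\,du .
\end{equation}
Call a step \defn{light} if it is clear at $1$, and \defn{heavy} otherwise.

\medskip\noindent\textbf{The heavy steps.}
On a heavy step, $C_t$ either starts above $1/2$ or passes through $1/2$. In both cases,
\[
 \frac12\le C_t(0)+\int_0^1\ind[t\text{ is clear at }u]\,C_t'(u)\,du .
\]
Sum this over the heavy steps and use~\eqref{eq:ode}. The number of heavy steps is at most
\[
 2\sum_{i\in P}\Big(k\eta_i+R_i\int_0^1\frac{p_i(u)D_i(u)}{1+kp_i(u)}\,du\Big)
 \le\sum_{i\in P}(2k\eta_i+6R_is_i).
\]
The inequality follows from~\eqref{eq:si}, since $D_i\le k$ makes the integrand at most $\min(1,p_iD_i)$.

\medskip\noindent\textbf{The light steps.}
It now suffices to show that each $i\in P$ is active on at most $6R_is_i$ light steps in expectation. Drop the subscript $i$, and suppose that the player is scheduled on $d\ge1$ light steps. Then $p(1)\le1/2$, so $\ln(p(u)/\eta)\le\ell$ for all $u$.

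Light steps are clear at every $u$. So, given $U_w=u$, the player is active on at most $\min(d,2/p(u))$ of them in expectation. Using $d\le k$, the inequality $\min(k,2/p)\le3k/(1+kp)$, and~\eqref{eq:ode}, we get
\[
 \int_0^1\min\Big(d,\frac2{p(u)}\Big)du\le\frac{3k}R\int_0^1\frac{p'(u)}{p(u)}\,du\le\frac{3k\ell}R\le R .
\]
The player is therefore active on at most $\min(d,R)$ light steps in expectation.

For $u\ge1/2$, equation~\eqref{eq:ramp} gives $kp(u)\ge R/2-\ell\ge R/4$, and so $p(u)\ge R/(4k)\ge1/R$. As $D(u)\ge d$, inequality~\eqref{eq:si} yields $s\ge\frac16\min(1,d/R)$. Thus $\min(d,R)\le6Rs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(a)]
Sum Lemma~\ref{lem:window} over the first $W$ windows, and let $L'$ count their live steps. The $\eta$ terms of each player total at most $\sum_c1/(2c^2)<1$. A player that succeeds in its $c$-th window has $c\le L'$. The function $R(\cdot)$ is increasing and concave on $[1,\infty)$, so $x=\E[L']$ satisfies
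\[
 x\le n+12n\,R(x+1).
\]
The crude bound $R(x+1)\le8k\,\ell(x+1)=O(k^2+k\sqrt x)$ gives $x=O(n^2k^2)$. Hence $\ell(x+1)=O(\log(nk))$, and
\[
 x=O\Big(n\log(nk)+n\sqrt{k\log(nk)}\Big)=O\Big(n\log n+n\sqrt{k\log(nk)}\Big).
\]
Let $W\to\infty$.
\end{proof}

\subsection{A Matching Lower Bound Without Feedback}

If many players wait a long time before their first broadcast in a window, then scheduling one of them alone is costly. If many broadcast early, then staggering their starting times fills the window with collisions. Our scheduler mixes these two tests.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(b)]
For $k<\log n$, use Theorem~\ref{thm:mainlb}. So assume that $\log n\le k\le n^{1-\delta}$ and that $n$ is large. Set
\[
 Z=\frac\delta2\ln n,\qquad Q=\sqrt{kZ},\qquad \beta=\frac12\sqrt{Z/k}\le\frac12 .
\]

\medskip\noindent\textbf{The scheduler.}
Windows are generated independently. With probability $1-\beta$, a window is \defn{lone}: one uniformly random player is scheduled on all $k$ steps. Otherwise it is \defn{staggered}, and the scheduler draws $\rho\in[n^{-\delta/2},1]$ with density $1/(Z\rho)$. Each player then takes part independently with probability $\rho$. A participant gets an independent uniform starting step in $\{1,\ldots,k\}$, and is scheduled from that step to the end of the window.

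\medskip\noindent\textbf{First broadcasts.}
Condition on all of the players' random bits and on the schedule before window $w$. Suppose that at least $n/2$ players are present. There is no feedback, and the clock reading is constant. So each present player $i$ has a fixed number $f_i$, possibly infinite, such that its first broadcast in the window would come on its $f_i$-th turn there. Let $F(t)$ count the present players with $f_i\le t$, and let
\[
 \tau=\#\{1\le t\le k: F(t)<n/4\}.
\]

\medskip\noindent\textbf{Lone windows.}
At least $n/4$ present players have $f_i>\tau$. So a lone window has at least $\tau/4$ live steps in expectation. It has at most one success.

\medskip\noindent\textbf{Staggered windows.}
Fix $\rho$. A step is live if it is the starting step of a player that was present when the window began. This has probability at least $1-(1-\rho/k)^{n/2}\ge1/2$. So the window has at least $k/2$ live steps in expectation.

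Let $Y_t$ be the number of players whose first broadcast in the window falls on its $t$-th step. A player cannot leave before this broadcast, so $Y_t\sim\mathrm{Bin}(F(t),\rho/k)$. Its mean $\lambda_t=\rho F(t)/k$ is nondecreasing in $t$.

The steps with $\lambda_t\le2$ thus form a prefix of the window. Every player that succeeds in the prefix makes its first broadcast there, so the prefix has at most $\sum_{t:\lambda_t\le2}Y_t$ successes. A later step succeeds only if $Y_t\le1$, which has probability at most $e^{-\lambda_t/8}$ by~\eqref{eq:chernoff}. The expected number of successes is therefore at most $\sum_t\varphi(\lambda_t)$, where
\[
 \varphi(\lambda)=\begin{cases}\lambda&\text{if }\lambda\le2,\\ e^{-\lambda/8}&\text{if }\lambda>2.\end{cases}
\]
For each $t$, the average of $\varphi(\lambda_t)$ over $\rho$ is at most $\frac1Z\int_0^\infty\varphi(\lambda)\frac{d\lambda}\lambda\le6/Z$. For $t>\tau$, we always have $\lambda_t\ge n^{\delta/2}/4$, and so $\varphi(\lambda_t)\le1/k$. Hence a staggered window has at most $1+6\tau/Z$ successes in expectation.

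\medskip\noindent\textbf{Summing over windows.}
Let $X^{(w)}$ count the successes in window $w$. Under our conditioning,
\[
 \E[L^{(w)}]\ge\frac\tau8+\frac{\beta k}2=\frac\tau8+\frac Q4,
 \qquad
 \E[X^{(w)}]\le1+\frac{6\beta\tau}Z=1+\frac{3\tau}Q .
\]
In particular, $\E[L^{(w)}]\ge\frac Q{24}\E[X^{(w)}]$.

Sum over the windows that begin with at least $n/2$ players present. If there are infinitely many of these with positive probability, then $\E[L]=\infty$. Otherwise they almost surely contain at least $n/2$ successes, and $\E[L]\ge Qn/48=\Omega(n\sqrt{k\log n})$.
\end{proof}

\section{The Need for Both Kinds of Shared State}

\subsection{Shared Randomness Without an Accurate Clock}

The scheduler of~\cite[Section~7]{source} computes the expected number of broadcasters and acts accordingly. With shared randomness, that expectation need not predict anything. We therefore construct one random schedule that works against all deterministic players.

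The idea is to make the players block the channel themselves. Suppose that each turn of a player is a group step or a solo step at random, with odds $z:1$. The player cannot tell which is coming. So for each success that it expects on a solo step, it must expect $z$ broadcasts on group steps. Either it sits through many solo steps, or it supplies broadcasts that the scheduler can spread out into a long run of collisions. That run gives the scheduler time to bring in fresh players at odds $2z:1$, who then supply a run twice as long.

\begin{lemma}\label{lem:jam}
For every sufficiently large $m$, there is a random schedule for $m$ players, of length at most $m^2/\ln^2m$, with the following property. For all deterministic players with ternary feedback and no clock, the expected number of live steps is $\Omega(m^2/\log^3m)$.
\end{lemma}

\begin{proof}
Set
\[
 s=\Big\lfloor\log\frac{m^2}{\ln^3m}\Big\rfloor\le3\ln m,
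 \qquad r=\Big\lfloor\frac m{4000\ln^2m}\Big\rfloor .
\]

\medskip\noindent\textbf{The schedule.}
There are $2^{s+1}$ group steps, numbered in order from $1$, with solo steps inserted among them. Independently for each player, the scheduler draws the following.
\begin{itemize}
\item A uniform \defn{stage} $j\in\{0,\ldots,s-1\}$. Write $D=2^j$.
\item A \defn{script}, which is a word in the letters $\mathsf G$ and $\mathsf S$. Letters are drawn independently with $\Prb[\mathsf G]/\Prb[\mathsf S]=D/(8r)$. The script ends as soon as it has $D$ letters $\mathsf G$ or $r$ letters $\mathsf S$.
\item A uniform \defn{offset} $a\in\{1,\ldots,2D\}$, independent of the script given the stage.
\end{itemize}
The player gets one turn per letter, in order. Its $b$-th $\mathsf G$ is a turn on group step $a+b-1$. An $\mathsf S$ preceded by exactly $b$ letters $\mathsf G$ is a solo step in the gap just before group step $a+b$. Within a gap, solo steps are ordered by player.

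These indices are at most $3D\le2^{s+1}$, so the schedule is well defined. Its length is at most $2^{s+1}+mr\le m^2/\ln^2m$.

\medskip\noindent\textbf{Successes force group broadcasts.}
Consider the ghost process. The players are deterministic and have no clock. So whether a player is present and broadcasts on a given turn depends only on the earlier letters of its own script. In particular, the players' actions on a given group step are mutually independent.

Condition on player $i$ being in stage $j$. Let $\pi_{i,j}$ be the probability that it succeeds, and let $B$ count its broadcasts on group steps. Let $E_h$ be the event that it has an $h$-th turn, is present on that turn, and broadcasts. This event is determined by the first $h-1$ letters. A solo broadcast is a success, and a player makes at most one. Hence
\[
 \pi_{i,j}=\Prb[\mathsf S]\sum_h\Prb[E_h],
 \qquad
 \E[B]=\Prb[\mathsf G]\sum_h\Prb[E_h]=\frac D{8r}\,\pi_{i,j}.
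\]
Fix a group step $g$ with $D\le g<2D$. For each $b\in\{1,\ldots,D\}$, exactly one offset places the $b$-th $\mathsf G$ on step $g$. So the player broadcasts on $g$ with probability $\E[B]/(2D)=\pi_{i,j}/(16r)$.

Call stage $j$ \defn{eager} if $\sum_i\pi_{i,j}\ge m/2$. If stage $j$ is eager, then on each group step in $[2^j,2^{j+1})$ the expected number of ghost broadcasters is at least
\[
 \sum_i\frac1s\cdot\frac{\pi_{i,j}}{16r}\ge\frac m{32rs}\ge40\ln m .
\]
Let $j$ now be the first stage that is not eager, or $j=s$ if all are eager, and put $D=2^j$. This index depends on the players' programs but is not random. By Lemma~\ref{lem:ghost}, with probability at least $1-m^{-3}$, the real and ghost processes coincide on all steps before group step $D$.

\medskip\noindent\textbf{If every stage is eager.}
With probability at least $1-m^{-3}$, the first $2^s-1$ group steps are real collisions. This gives $\Omega(m^2/\log^3m)$ live steps.

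\medskip\noindent\textbf{If stage $j$ is not eager.}
Call a player \defn{slow} if it is in stage $j$, it does not succeed in the ghost process, its script has fewer than $D/2$ letters $\mathsf G$, and its offset is at most $\lceil D/2\rceil$. The script of a slow player has $r$ letters $\mathsf S$. The player is active on all of these solo steps. They all precede group step $D$, since $a+b\le2\lceil D/2\rceil-1\le D$.

An infinite sequence of stage-$j$ letters has, in expectation, $D/8$ letters $\mathsf G$ before its $r$-th $\mathsf S$. By Markov's inequality, a script has $D/2$ or more letters $\mathsf G$ with probability at most $1/4$. The offset condition holds with probability at least $1/4$, independently of the script. So the expected number of slow players is at least
\[
 \frac1{4s}\sum_i\Big(1-\pi_{i,j}-\frac14\Big)\ge\frac m{16s}.
\]
The ghost process thus has at least $mr/(16s)$ live solo steps before group step $D$, in expectation. There are never more than $mr$ solo steps, so passing to the real process loses at most $mr\cdot m^{-3}\le1$. Finally, $mr/(16s)=\Omega(m^2/\log^3m)$.
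\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noclock}]
For bounded $k$, use Theorem~\ref{thm:mainlb}. So assume that $k$ and $n$ are large, and let
\[
 m=\min\Big(n,\ \Big\lfloor\tfrac12\sqrt k\,\ln k\Big\rfloor\Big).
\]
Since $x/\ln x$ increases for $x\ge e$, we have $m^2/\ln^2m\le k$. Form $\lfloor n/m\rfloor$ disjoint batches of $m$ players. In window $w$, run the schedule of Lemma~\ref{lem:jam} on batch $w$, and leave any remaining steps empty.

Condition on all shared and private random bits. The players are now deterministic. Every turn of batch $w$ shows the same clock reading, so the lemma applies to each batch. Thus $\E[L]=\Omega(nm/\log^3m)$, which is the stated bound. If there is no clock, take $m=n$.
\end{proof}

\subsection{A Clock Without Shared Randomness}

For the upper bound, the players back off slowly. A step with logarithmically many expected broadcasters still succeeds often enough, and this saves a factor of $\log n$ over the $O(n^2)$ bound of~\cite{source}.

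\begin{proof}[Proof of Theorem~\ref{thm:private}(a)]
On its $c$-th turn, a player broadcasts with probability
\[
 p(c)=\frac12\sqrt{\frac{\ln(c+2)}{c+2}},
\]
which is decreasing in $c$ and at most $1/2$. Fix an integer $N\ge Cn^2/\ln n$, where $C$ is a large constant. Then $N\ge n$, and so $\sqrt{N\ln N}\ge\sqrt C\,n$.

Consider the first $N$ live steps. The \defn{contention} $\lambda$ of a step is the sum of the broadcast probabilities of its active players. No player is active more than $N$ times during these steps. So each of them has $\lambda\ge p(N)$, and their total contention is at most
\[
 n\sum_{c\le N}p(c)\le n\sqrt{N\ln(N+2)}.
\]
For large $C$, it follows that at most $N/2$ of them have $\lambda>\frac14\ln N$. Call the others \defn{good}.

Whether a step is good is determined before its coins are flipped. Since $1-p\ge e^{-2p}$ for $0\le p\le1/2$, a good step succeeds with conditional probability at least $\lambda e^{-2\lambda}$. This function is unimodal, so on $[p(N),\frac14\ln N]$ it is at least
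\[
 q=\min\Big(\frac{p(N)}e,\ \frac{\ln N}{4\sqrt N}\Big)=\Omega\Big(\sqrt{\frac{\ln N}N}\Big).
\]
If $L\ge N$, then there are at least $\lceil N/2\rceil$ good steps, and they contain at most $n$ successes. By stochastic domination,
\[
 \Prb[L\ge N]\le\Prb\big[\mathrm{Bin}(\lceil N/2\rceil,q)\le n\big].
\]
The binomial has mean $\Omega(\sqrt{N\ln N})$, which is at least $2n$ for large $C$. By~\eqref{eq:chernoff}, $\Prb[L\ge N]\le e^{-\Omega(\sqrt N)}$. Summing over $N$ gives $\E[L]\le Cn^2/\ln n+O(1)$.
\end{proof}

For the lower bound, we adapt the argument of~\cite[Section~7]{source}. Their scheduler uses rounds of two different lengths, which a clock could expose. Ours makes a new decision on every step.

\begin{proof}[Proof of Theorem~\ref{thm:private}(b)]
Let $\theta=40\ln n$ and $T=\lfloor n^2/(6\theta)\rfloor$. We build a deterministic schedule of $T$ steps. We maintain the property that each step has a success in the ghost process with probability at most $3\theta/n$.

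Suppose that the steps before $t\le T$ have been fixed. In the ghost process, let $y_i$ be the probability that player $i$ is present on step $t$. Let $x_i$ be the probability that it is present and would broadcast if scheduled. Then $\sum_iy_i\ge n-3\theta T/n\ge n/2$, so at least $n/3$ players have $y_i\ge1/4$.
\begin{itemize}
\item If $\sum_ix_i\ge\theta$, make $t$ a group step and schedule everyone.
\item Otherwise, some player has both $y_i\ge1/4$ and $x_i\le3\theta/n$. Make $t$ a solo step for that player.
\end{itemize}
Either choice maintains the property, and makes step $t$ live in the ghost process with probability at least $1/4$.

The schedule and the clock readings are deterministic, so each player's ghost behavior depends only on its own private bits. Lemma~\ref{lem:ghost} therefore applies with $m=n$. It gives $\E[L]\ge T/4-Tn^{-3}=\Omega(n^2/\log n)$.
\end{proof}

\end{document}
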